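\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate,1]{label=\textbf{\arabic*.},ref=\arabic*,leftmargin=*,itemsep=0.5ex,topsep=0.5ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dbar}{\bar\partial}

\title{\textbf{Pluriclosed and balanced metrics on K\"ahler submersions}}
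\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact complex manifolds admitting a holomorphic submersion with K\"ahler fibres onto a K\"ahler base. This class contains the Joyce hypercomplex manifolds and the twistor spaces of compact hyperk\"ahler manifolds. We prove the Streets--Tian conjecture for all such manifolds, and the Fino--Vezzoni conjecture for all those with projective base. No assumption is made on the dimension, on the type of the fibres, or on how their complex structure varies. Both results rest on a necessary and sufficient cohomological condition for the total space to carry a pluriclosed metric.
\end{abstract}

\tableofcontents

\section{Introduction}

A Hermitian metric $\omega$ on a complex manifold $X$ of complex dimension $n$ is called \emph{pluriclosed} if $\partial\dbar\omega=0$, \emph{balanced} if $d\omega^{n-1}=0$, and \emph{Hermitian-symplectic} if $\omega$ is the $(1,1)$-part of a closed real $2$-form. Hermitian-symplectic metrics are pluriclosed, and K\"ahler metrics have all three properties.

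The hypercomplex Lie groups of Joyce \cite{Joy} are a basic source of pluriclosed manifolds. In their study of the Obata holonomy of these groups, Brienza, Fowdar, Gentili and Vezzoni \cite{BFGV} found on many of them solutions to the twisted Calabi--Yau system of \cite{GRST},
\[
\partial\dbar\omega=0\,,\qquad d\Psi=\theta\wedge\Psi\,,\qquad d\theta=0\,,
\]
where $\Psi$ is a complex volume form of constant norm and $\theta$ is the Lee form. The twist $\theta$ cannot be removed, because a metric which is both pluriclosed and balanced is K\"ahler \cite{AI}. Two central conjectures of non-K\"ahler geometry predict that such rigidity is a property of the manifold, and not only of a given metric.
\begin{itemize}
\item \emph{The Fino--Vezzoni conjecture} \cite{FV1,FV2}: a compact complex manifold admitting a pluriclosed metric and a (possibly different) balanced metric is K\"ahler.
\item \emph{The Streets--Tian conjecture} \cite{ST,LZ}: a compact complex manifold admitting a Hermitian-symplectic metric is K\"ahler.
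\end{itemize}

Both hold in the Fujiki class $\mathcal C$ \cite{Ch} and for twistor spaces of anti-self-dual $4$-manifolds \cite{Ve}. Much of the remaining evidence comes from locally homogeneous manifolds, such as nilmanifolds \cite{FV2,AN} and compact semisimple Lie groups \cite{FGV1}, where one can average and work with invariant metrics. Some torus bundles and suspensions are treated in \cite{FGV1,FGV2}. The work closest to ours is that of C.~Li \cite{Li}, who proved the Streets--Tian conjecture for certain holomorphic submersions, including isotrivial ones and torus fibrations.

Most of the standard non-K\"ahler examples are assembled from K\"ahler pieces. We call \emph{K\"ahler submersion} a holomorphic submersion $f\colon X\to B$ between compact connected complex manifolds such that $B$ is K\"ahler and the fibres are connected and K\"ahler. The total space $X$ is not assumed to be K\"ahler, and $f$ need not be locally trivial. Joyce manifolds, Calabi--Eckmann manifolds, the Iwasawa manifold, and twistor spaces of compact hyperk\"ahler manifolds all arise in this way, with projective base. Our first main result is the following.

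\begin{introthm}\label{THM:A}
Let $f\colon X\to B$ be a K\"ahler submersion.
\begin{enumerate}
\item If $X$ admits a Hermitian-symplectic metric, then $X$ is K\"ahler.
\item Assume that $B$ is projective, or that $\dim_\C B\le2$. If $X$ admits a pluriclosed metric and a balanced metric, then $X$ is K\"ahler.
\end{enumerate}
\end{introthm}

The metrics in Theorem \ref{THM:A} need not be compatible with $f$ in any way. The main difficulty in statement \textbf{2} is that a balanced metric on $X$ only induces a balanced class on $B$. Such a class is in general not a power of a K\"ahler class, so the Hodge index theorem does not apply to it. We overcome this in Lemma \ref{Lem:index}, by maximising the volume over all modifications of $B$.

\medskip

To state our second result, let $k$ be the complex dimension of the fibres. A \emph{polarisation} of $f$ is a class $a\in H^0(B,R^2f_*\R)$ which is a K\"ahler class on every fibre; it need not be rational. It makes $\V:=R^1f_*\R$ a polarised variation of Hodge structure, with pairing
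\[
\langle u,u'\rangle=\int_{X_b}a^{k-1}\,u\,u'\,,\qquad X_b:=f^{-1}(b)\,.
\]
The \emph{Euler class} of $a$ is $e_a:=d_2a\in H^2(B,\V)$, where $d_2$ is the differential of the Leray spectral sequence. The group $H^2(B,\V)$ has a Hodge structure of weight $3$, and we denote by $\phi_a$ the $(2,1)$-component of $e_a$.

\begin{introthm}\label{THM:B}
Let $f\colon X\to B$ be a K\"ahler submersion.
\begin{enumerate}
\item $X$ admits a pluriclosed metric if and only if there is a polarisation $a$ such that
\begin{equation}\label{eqn:criterion}
\langle\phi_a,\bar\phi_a\rangle=0\quad\text{in }H^4(B,\C)\,.
\end{equation}
\item $X$ is K\"ahler if and only if there is a polarisation $a$ such that $e_a=0$.
\end{enumerate}
\end{introthm}

Statement \textbf{2} is essentially Li's extension \cite{Li} of a theorem of Blanchard \cite{Bl}. We include a proof in the form we need. The new part is statement \textbf{1}. For principal torus bundles, \eqref{eqn:criterion} becomes the familiar quadratic relation among the Chern classes, see \cite{GGP} and, in the Bismut--Ricci flat case, \cite{ALL}. In general even the existence of a polarisation is not clear a priori. We obtain it by showing that a pluriclosed metric determines a K\"ahler class on each fibre, whose volume has plurisuperharmonic logarithm on $B$.

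We do not prove the two conjectures in general. Singular fibres are not treated here, and statement \textbf{2} of Theorem \ref{THM:A} over a general K\"ahler base depends on the transcendental Morse inequality (Remark \ref{rmk:Morse}).

Section \ref{Sec:pre} fixes the notation and recalls the results we use from Hodge theory and from the theory of volumes. The key Lemmas \ref{Lem:pol} and \ref{Lem:index} are proved in Section \ref{Sec:lem}. In Section \ref{Sec:pluri} we prove Theorem \ref{THM:B} and apply it to Joyce manifolds. Section \ref{Sec:A} contains the proof of Theorem \ref{THM:A}.

\section{Preliminaries}\label{Sec:pre}

Throughout, $f\colon X\to B$ is a K\"ahler submersion with $\dim_\C B=m\geq1$ and fibres of complex dimension $k\ge1$, so that $n=m+k$.

\subsection{Forms on a submersion}

Let $\A^q$ be the space of smooth complex $q$-forms on $X$. It has the Hodge filtration $F^r=\bigoplus_{s\geq r}\A^{s,q-s}$ and the Leray filtration $L^j$, where $L^j$ is the ideal generated by pull-backs of $j$-forms on $B$. We write $F^rL^j$ for the intersection.

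Let $\cH^q\to B$ be the bundle with fibres $H^q(X_b,\C)$, endowed with the Gauss--Manin connection $\nabla$. The space $\A^j(\cH^q)$ of $\cH^q$-valued $j$-forms on $B$ is filtered by
\[
F^r\A^j(\cH^q)=\bigoplus_{s+t=j}\A^{s,t}(B,F^{r-s}\cH^q)\,.
\]
A form $\psi\in L^j\A^{j+q}$ defines a $j$-form on $B$ with values in $q$-forms on the fibres. If $d\psi\in L^{j+1}$, these fibrewise forms are closed and we get a class $[\psi]\in\A^j(\cH^q)$, which satisfies $[d\psi]=\nabla[\psi]$. This is the first page of the Leray spectral sequence. The second page is the graded-commutative algebra $E_2^{j,q}=H^j(B,R^qf_*\C)$, on which $d_2$ is a derivation. Note that a closed form in $L^j\A^j$ is a pull-back from $B$.

\begin{lem}\label{Lem:forms}
\leavevmode
\begin{enumerate}
\item The map $\psi\mapsto[\psi]$ sends $\{\psi\in F^rL^j\A^{j+q}: d\psi\in L^{j+1}\}$ onto $F^r\A^j(\cH^q)$.
\item If such a $\psi$ has $[\psi]=0$, then $\psi-d\chi\in L^{j+1}$ for some $\chi\in F^rL^j\A^{j+q-1}$.
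\item Let $c$ be a real $2$-form, closed on the fibres, such that $[c]$ is a K\"ahler class on each fibre. Then $c+d\chi$ is a K\"ahler form on each fibre, for some real $1$-form $\chi$. If $c$ is of type $(1,1)$, one can take $d\chi=i\partial\dbar u$.
\end{enumerate}
\end{lem}
\begin{proof}
By Kodaira--Spencer \cite{KS}, a K\"ahler metric on one fibre extends to a smooth family of K\"ahler metrics on the nearby fibres. The harmonic projection and the Green operator $G$ of this family depend smoothly on $b$.

By a partition of unity, statements \textbf{1} and \textbf{2} are local on $B$. In holomorphic coordinates on $B$ we have $\psi\equiv\sum db_I\wedge d\bar b_J\wedge\psi_{IJ}$ modulo $L^{j+1}$, where $\psi_{IJ}$ is a fibrewise form in $F^{r-|I|}$. Statement \textbf{1} follows by taking harmonic representatives. If $\psi_{IJ}$ is exact, the K\"ahler identities give $\psi_{IJ}=d(\dbar^*G\psi_{IJ})$. Since $\dbar^*G$ preserves the Hodge filtration, this proves \textbf{2}.

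For \textbf{3}, start from a K\"ahler metric in the class $[c]_{b_0}$. The harmonic representative of $[c]_b$ is then positive for $b$ near $b_0$. A partition of unity on $B$ gives a smooth family $\kappa_b\in[c]_b$ of K\"ahler forms. It remains to apply \textbf{2}, or the fibrewise $\partial\dbar$-lemma, to $\kappa-c$.
\end{proof}

\subsection{Hodge theory with coefficients}

The pairing of a polarised variation $\V$ extends to a pairing $H^j(B,\V)\times H^l(B,\V)\to H^{j+l}(B)$. We use the following theorem of Deligne.

\begin{thm}[{\cite[\S2]{Zu}}]\label{Thm:Del}
Let $B$ be a compact K\"ahler manifold of dimension $m$, and let $\V$ be a real polarised variation of Hodge structure of weight $1$ on $B$, with $i\langle u,\bar u\rangle>0$ for $u\ne0$ of type $(1,0)$.
\begin{enumerate}
\item The filtration $F^r$ on $\V_\C$-valued forms induces a Hodge structure of weight $j+1$ on $H^j(B,\V)$. An exact form in $F^r$ has a primitive in $F^r$.
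\item Let $m\geq2$ and let $\alpha$ be a K\"ahler class. If $\phi\in H^2(B,\V_\C)$ is non-zero, of type $(2,1)$, and $\alpha^{m-1}\phi=0$, then $i\langle\phi,\bar\phi\rangle\cdot\alpha^{m-2}<0$.
\item There is an orthogonal splitting of variations $\V=\V_0\oplus\V_1$, where $\V_0$ is constant and $H^0(B,\V_1)=0$.
\end{enumerate}
\end{thm}

Statement \textbf{1} also holds for ordinary forms on $B$, with weight $j$. By Poincar\'e duality $H^{2m}(B,\V_1)=0$. Hence the condition $\alpha^{m-1}\phi=0$ is automatic for classes with coefficients in $\V_1$.

\subsection{Volumes of \texorpdfstring{$(1,1)$}{(1,1)}-classes}

By a \emph{modification} of $B$ we mean a bimeromorphic morphism $\pi\colon\tilde B\to B$ from a compact K\"ahler manifold. It induces an isomorphism of fundamental groups, and $\tilde B$ is projective if $B$ is. We usually omit $\pi^*$ from the notation. We need three facts on real $(1,1)$-classes.
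\begin{enumerate}[label=(V\arabic*),ref=V\arabic*]
\item\label{V1} If $\vol(\xi)>0$, then $\vol(\xi)$ is the supremum of $\alpha^m$ over all decompositions $\pi^*\xi=\alpha+E$ on modifications, with $\alpha$ a K\"ahler class and $E$ an effective $\R$-divisor (Boucksom \cite{Bo}).
\item\label{V2} If $\alpha,\beta$ are nef classes on a projective manifold of dimension $m$, then $\vol(\alpha-\beta)\geq\alpha^m-m\,\alpha^{m-1}\beta$ (Witt Nystr\"om \cite{WN}).
\item\label{V3} If $\alpha,\beta$ are nef, then $j\mapsto\alpha^j\beta^{m-j}$ is log-concave (Khovanskii--Teissier).
\end{enumerate}

\section{Technical Lemmas}\label{Sec:lem}

We first show that a pluriclosed metric rigidifies the fibration.

\begin{lem}\label{Lem:pol}
Let $\omega$ be a pluriclosed metric on $X$. Then there is a $(2,0)$-form $\beta$ on $X$ with the following properties. The form $c=\omega+\beta+\bar\beta$ is closed on the fibres, its class $a=[c]$ is a polarisation, and the closed form $\Phi=\partial\omega+d\beta$ lies in $F^2L^2\A^3$.
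\end{lem}
\begin{proof}
The form $\partial\omega$ is closed and lies in $F^2$. By the $\partial\dbar$-lemma it is $d$-exact on each fibre. Statement \textbf{2} of Lemma \ref{Lem:forms} gives $\beta\in F^2\A^2=\A^{2,0}$ with $\Phi\in L^1$. Since
\[
dc=\Phi+\bar\Phi\,,
\]
the form $c$ is closed on the fibres. By statement \textbf{1} of the same lemma, we can subtract from $\beta$ a representative of $[c]^{2,0}$. We may thus assume that the smooth section $a=[c]$ of $\cH^2$ is of type $(1,1)$.

\smallskip
\emph{The class $a$ is K\"ahler on each fibre.} Let $\kappa$ be a K\"ahler form on $X_b$, let $t\geq0$, and let $Z\subseteq X_b$ be an irreducible subvariety of dimension $s\ge1$. Then
\[
\int_Z(a+t[\kappa])^s=\sum_{j\geq0}\frac{s!}{j!^2(s-2j)!}\int_Z(\omega+t\kappa)^{s-2j}\wedge\beta^j\wedge\bar\beta^j>0\,,
\]
because all terms are non-negative and the first is positive. By Demailly--P\u aun \cite{DP}, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes which are positive on all subvarieties in this sense. As $a+t[\kappa]$ is K\"ahler for large $t$, so is $a$.

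\smallskip
\emph{The class $a$ is flat.} The class $[\Phi]$ lies in $F^2\A^1(\cH^2)$ and satisfies
\[
\nabla[\Phi]=0\,,\qquad\nabla a=[\Phi]+\overline{[\Phi]}\,.
\]
Restrict to a holomorphic disc in $B$ with coordinate $z$, and write $[\Phi]=x\,dz+\bar y\,d\bar z$. Then $x\in F^1\cH^2$ and $y\in\cH^{0,2}$, and the two equations read
\begin{equation}\label{eqn:xy}
\nabla_{\bar z}x=\nabla_z\bar y\,,\qquad\nabla_za=x+y\,.
\end{equation}
The bundle $F^1\cH^2$ is holomorphic, so $\nabla_z$ preserves its conjugate. Hence $\nabla_za$ has no $(2,0)$-part, and $x$ is of type $(1,1)$.

Set $v=\int a^k>0$, where all integrals are taken over the fibre. In what follows the terms containing $a^{k-2}$ are absent if $k=1$. The cup product is $\nabla$-parallel, so by \eqref{eqn:xy} and comparison of types
\[
v_z=k\int a^{k-1}x\,,\qquad
v_{z\bar z}=k(k-1)\int a^{k-2}x\bar x+k\int a^{k-1}\nabla_z\bar y\,.
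\]
Differentiating the identity $\int a^{k-1}\bar y=0$ gives
\[
\int a^{k-1}\nabla_z\bar y=-(k-1)\int a^{k-2}y\bar y\,.
\]
Write $x=\lambda a+x_0$ with $x_0$ primitive. By the Hodge--Riemann relations on the fibre, $\|x_0\|^2:=-\int a^{k-2}x_0\bar x_0$ and $\|y\|^2:=\int a^{k-2}y\bar y$ are positive definite. We have $v_z=k\lambda v$, and therefore
\begin{equation}\label{eqn:super}
(\log v)_{z\bar z}=-k|\lambda|^2-\frac{k(k-1)}{v}\left(\|x_0\|^2+\|y\|^2\right)\le0\,.
\end{equation}
Thus $\log v$ is plurisuperharmonic on the compact manifold $B$, hence constant. Now \eqref{eqn:super} forces $x=y=0$ on every disc. This means that $[\Phi]=0$ and $\nabla a=0$.

\smallskip
Finally, since $[\Phi]=0$, Lemma \ref{Lem:forms} allows us to change $\beta$ by an element of $F^2L^1\A^2$ so that $\Phi\in L^2$. This does not change $c$ on the fibres.
\end{proof}

In the next two lemmas $a$ is a polarisation, and $v$ denotes the positive constant $\int_{X_b}a^k$. The use of a power of $a$ in the first one goes back to Blanchard \cite{Bl}.

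\begin{lem}\label{Lem:Euler}
We have $e_a=\phi_a+\bar\phi_a$. Moreover, for every $u\in H^j(B,\V_\C)=E_2^{j,1}$,
\begin{equation}\label{eqn:d2}
d_2u=\pm\frac kv\,\langle e_a,u\rangle\in H^{j+2}(B,\C)\,,
\end{equation}
with a sign depending only on $j$.
\end{lem}
\begin{proof}
Choose $c\in F^1\A^2$, closed on the fibres, with $[c]=a$. As $[dc]=\nabla a=0$, we can change $c$ by an element of $F^1L^1$ so that $dc\in F^1L^2$. Then $[dc]$ represents $e_a$, so $e_a\in F^1$. Being real and of weight $3$, it only has components of type $(2,1)$ and $(1,2)$.

The product $a^ku$ lies in $E_2^{j,2k+1}=0$. Hence $k\,a^{k-1}e_au+a^kd_2u=0$ in $E_2^{j+2,2k}$. Integration along the fibres gives \eqref{eqn:d2}.
\end{proof}

\begin{lem}\label{Lem:lift}
\leavevmode
\begin{enumerate}
\item If $u\in F^rH^j(B,\V_\C)$ and $d_2u=0$, there is a closed form $\Psi\in F^rL^j\A^{j+1}$ such that $[\Psi]$ represents $u$.
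\item Let $j\geq1$ and let $\Psi\in F^rL^j\A^{j+1}$ be closed, with $[\Psi]$ exact. Then $\Psi=d\chi+f^*\psi$, where $\chi\in F^rL^{j-1}\A^j$ and $\psi\in F^r$ is a closed form on $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent $u$ by a closed element of $F^r\A^j(\cH^1)$ and lift it to $\Psi\in F^rL^j\A^{j+1}$. Then $[d\Psi]=0$. By Lemma \ref{Lem:forms} we can change $\Psi$ by an element of $F^rL^{j+1}$ so that $d\Psi\in L^{j+2}\A^{j+2}$. Thus $d\Psi=f^*\psi$, where $\psi\in F^r$ represents $d_2u=0$. Write $\psi=d\psi'$ with $\psi'\in F^r$. Then $\Psi-f^*\psi'$ proves \textbf{1}.

For \textbf{2}, Theorem \ref{Thm:Del} gives $[\Psi]=\nabla s$ with $s\in F^r\A^{j-1}(\cH^1)$. Lift $s$ to $\chi_1\in F^rL^{j-1}\A^j$, so that $[\Psi-d\chi_1]=0$. By Lemma \ref{Lem:forms} there is $\chi_2\in F^rL^j\A^j$ with $\Psi-d\chi_1-d\chi_2\in L^{j+1}\A^{j+1}$. This form is closed, hence a pull-back.
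\end{proof}

The last lemma is our substitute for the Hodge index theorem when the given class is only balanced. The variational problem in its proof is the one used by Xiao \cite{Xi} and Lehmann--Xiao \cite{LX} to study movable curve classes, and the first variation is computed as in \cite{BDPP,WN}.

\begin{lem}\label{Lem:index}
Let $B$ be a projective manifold of dimension $m\geq2$, and let $\gamma$ be a closed strictly positive $(m-1,m-1)$-form on $B$. Let $c_1,\dots,c_r\in H^{1,1}(B,\R)$ satisfy $c_i\cdot\gamma=0$. Assume that
\begin{equation}\label{eqn:Sigma}
\sum_{i=1}^rc_i^2\cdot\alpha^{m-2}\geq0
\end{equation}
for every K\"ahler class $\alpha$ on every modification of $B$. Then $c_1=\dots=c_r=0$.
\end{lem}
\begin{proof}
Fix a K\"ahler form $\omega_0$ on $B$ with $\omega_0^{m-1}\le\gamma$. Let $\mathcal S$ be the collection of all K\"ahler classes $\alpha$, on all modifications of $B$, such that $\alpha\cdot\gamma\le1$. For $\alpha\in\mathcal S$ we have $\alpha\cdot\omega_0^{m-1}\le1$. Hence \eqref{V3} gives
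\begin{equation}\label{eqn:bound}
\alpha^j\cdot\omega_0^{m-j}\le C\,,\qquad j=0,\dots,m\,.
\end{equation}
Here and below $C$ denotes constants independent of $\alpha$ and of the modification. In particular $\mu:=\sup_{\mathcal S}\alpha^m$ is finite and positive. For a class $\beta$ on a modification, put
\[
\ell(\beta)=(c_1\cdot\beta^{m-1},\dots,c_r\cdot\beta^{m-1})\in\R^r\,.
\]

\emph{We first show that $\ell(\alpha)\to0$ along a maximising sequence.} Let $c=\pm c_i$, and write $c=c^+-c^-$ with $c^\pm$ K\"ahler classes on $B$. Let $\alpha\in\mathcal S$ and $0<t\le1$. By \eqref{V2} and \eqref{eqn:bound},
\[
\vol(\alpha+tc)\geq(\alpha+tc^+)^m-mt\,(\alpha+tc^+)^{m-1}c^-\geq\alpha^m+mt\,c\cdot\alpha^{m-1}-Ct^2\,.
\]
Suppose that $\alpha+tc=\alpha'+E$ on a further modification, with $\alpha'$ K\"ahler and $E$ effective. Then $\alpha'\cdot\gamma\le(\alpha+tc)\cdot\gamma\le1$, so $\alpha'\in\mathcal S$. By \eqref{V1} this shows that $\vol(\alpha+tc)\le\mu$. Therefore
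\[
mt\,|c_i\cdot\alpha^{m-1}|\le\mu-\alpha^m+Ct^2\,.
\]
The claim follows by letting first $\alpha^m\to\mu$ and then $t\to0$.

\smallskip
\emph{Next we show that $|\ell(\omega_0)|\le C|\ell(\alpha)|$ whenever $\alpha\in\mathcal S$ and $\alpha^m\geq\mu/2$.} For $0\le t<1$ consider the K\"ahler class $\beta=\beta_t=(1-t)\alpha+t\omega_0$. Its volume satisfies
\[
V:=\beta^m\geq(1-t)^m\alpha^m+t^m\omega_0^m\geq C^{-1}\,.
\]
By the Hodge index theorem, the bilinear form
\[
N(x,y)=\frac{(x\cdot\beta^{m-1})(y\cdot\beta^{m-1})}{V}-xy\cdot\beta^{m-2}
\]
is positive semi-definite on real $(1,1)$-classes. Assumption \eqref{eqn:Sigma} gives $\sum_iN(c_i,c_i)\le|\ell(\beta)|^2/V$. For a nef class $y$ we have $N(y,y)\le(y\cdot\beta^{m-1})^2/V$. The Cauchy--Schwarz inequality for $N$ then yields
\[
|c_i\,y\cdot\beta^{m-2}|\le\frac{2\,y\cdot\beta^{m-1}}{V}\,|\ell(\beta)|\,.
\]
We apply this to $y=\alpha$ and $y=\omega_0$. Since $\frac d{dt}(c_i\cdot\beta_t^{m-1})=(m-1)\,c_i(\omega_0-\alpha)\cdot\beta_t^{m-2}$, the bounds \eqref{eqn:bound} give
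\[
\Big|\frac d{dt}\ell(\beta_t)\Big|\le C\,|\ell(\beta_t)|\,.
\]
The claim follows from Gronwall's inequality.

\smallskip
The two claims imply $\ell(\omega_0)=0$, that is, every $c_i$ is $\omega_0$-primitive. By the Hodge index theorem $c_i^2\cdot\omega_0^{m-2}\le0$, with equality only if $c_i=0$. We conclude by \eqref{eqn:Sigma} with $\alpha=\omega_0$.
\end{proof}

\section{Existence of pluriclosed metrics}\label{Sec:pluri}

In this section we prove Theorem \ref{THM:B}, derive a first rigidity statement, and work out the criterion on Joyce manifolds. We fix a K\"ahler form $\omega_B$ on $B$. If a real $(1,1)$-form on $X$ is positive on the fibres, then it becomes positive after adding a large multiple of $f^*\omega_B$.

\subsection{Proof of Theorem \ref{THM:B}}

Let $a$ be a polarisation. The class $\phi_a\in E_2^{2,1}$ has odd total degree, so $\langle\phi_a,\phi_a\rangle=0$. By Lemma \ref{Lem:Euler},
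\begin{equation}\label{eqn:equiv}
\langle\phi_a,\bar\phi_a\rangle=0\quad\Longleftrightarrow\quad d_2\phi_a=0\,.
\end{equation}

\begin{proof}[Proof of statement \textbf{1}]
Let $\omega$ be pluriclosed, and take $c$, $a$ and $\Phi$ as in Lemma \ref{Lem:pol}. The form $[\Phi]\in F^2\A^2(\cH^1)$ defines a class $\phi\in F^2H^2(B,\V_\C)$. Since $dc=\Phi+\bar\Phi$, we have $e_a=\phi+\bar\phi$. In weight $3$ the spaces $F^2$ and $\bar F^2$ are complementary, so $\phi=\phi_a$. As $\Phi$ is closed, $d_2\phi_a=0$, and \eqref{eqn:criterion} follows from \eqref{eqn:equiv}.

Conversely, assume \eqref{eqn:criterion}. By \eqref{eqn:equiv} and Lemma \ref{Lem:lift}, there is a closed form $\Psi\in F^2L^2\A^3$ representing $\phi_a$. Let $c$ be a real $2$-form with $[c]=a$ and $dc\in L^2$. The real closed form $dc-\Psi-\bar\Psi\in L^2$ represents $e_a-\phi_a-\bar\phi_a=0$. By Lemma \ref{Lem:lift}, after changing $c$ by a real form in $L^1$ we have
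\[
dc=\Psi+\bar\Psi+f^*\psi\,,
\]
with $\psi$ a closed real $3$-form on $B$. Hodge theory on $B$ gives $\psi=\psi'+\bar\psi'+d\chi$, with $\psi'\in F^2$ closed and $\chi$ real. Replacing $\Psi$ by $\Psi+f^*\psi'$ and $c$ by $c-f^*\chi$, we get $dc=\Psi+\bar\Psi$.

By statement \textbf{3} of Lemma \ref{Lem:forms}, we can add an exact form to $c$ so that it is K\"ahler on the fibres. Taking $(2,1)$-components, we find
\[
\partial c^{1,1}+\dbar c^{2,0}=\Psi^{2,1}\,.
\]
The $(2,2)$-component of $d\Psi=0$ is $\dbar\Psi^{2,1}=0$. Hence $\partial\dbar c^{1,1}=0$, and $c^{1,1}+Cf^*\omega_B$ is a pluriclosed metric for large $C$.
\end{proof}

\begin{proof}[Proof of statement \textbf{2}]
The class of a K\"ahler metric on $X$ gives a polarisation with $e_a=0$.

Conversely, assume $e_a=0$. As in the proof of Lemma \ref{Lem:Euler}, choose $c\in F^1\A^2$ with $[c]=a$ and $dc\in L^2$. Then $[dc]$ is exact. By Lemma \ref{Lem:lift} we can change $c$ by an element of $F^1L^1$ so that $dc=f^*\psi$ with $\psi\in F^1$. Integration along the fibres gives
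\[
(k+1)\,v\,\psi=d\,f_*(c^{k+1})\,,\qquad v=\int_{X_b}a^k>0\,.
\]
So $\psi$ is exact, and it has a primitive in $F^1$. Subtracting the pull-back of this primitive, we may assume that $c\in F^1$ is closed.

The form $c-\bar c$ is exact on the fibres, hence cohomologous to a closed form in $L^1$. The Hodge structures $H^1(B,\V_\C)$ and $H^2(B,\C)$ have weight $2$, so each is spanned by $F^1$ and $\bar F^1$. Moreover $d_2$ vanishes on $H^1(B,\V_\C)$ by \eqref{eqn:d2}. Both statements of Lemma \ref{Lem:lift} therefore apply, and give closed forms $\Psi_1\in F^1L^1$ and $\Psi_2\in\bar F^1L^1$ and a $1$-form $\chi$ with
\[
c-\bar c=\Psi_1+\Psi_2+d\chi\,.
\]
The closed form
\[
c-\Psi_1-d\chi^{1,0}=\bar c+\Psi_2+d\chi^{0,1}
\]
lies in $F^1\cap\bar F^1=\A^{1,1}$ and has class $a$ on the fibres. Take its real part, and make it positive on the fibres by statement \textbf{3} of Lemma \ref{Lem:forms}. Adding $Cf^*\omega_B$ we obtain a K\"ahler metric.
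\end{proof}

\begin{cor}\label{Cor:noinv}
Let $f\colon X\to B$ be a K\"ahler submersion with $H^0(B,R^1f_*\R)=0$, for instance with simply connected fibres. If $X$ admits a pluriclosed metric, then it is K\"ahler.
\end{cor}
\begin{proof}
Let $a$ be a polarisation satisfying \eqref{eqn:criterion}. Here $\V=\V_1$, so $H^{2m}(B,\V)=0$. If $m=1$ this gives $e_a=0$. If $m\geq2$, then $\phi_a=0$ by statement \textbf{2} of Theorem \ref{Thm:Del}. In both cases $X$ is K\"ahler by Theorem \ref{THM:B}.
\end{proof}

In particular, a smooth family of simply connected K\"ahler manifolds over a compact K\"ahler base is either K\"ahler or has no pluriclosed metric at all. For the twistor family of a K3 surface, the absence of pluriclosed metrics was proved by Verbitsky \cite{Ve}.

\subsection{The case of Joyce manifolds}\label{Subsec:Joyce}

Let $M=\mathbb T^\ell\times G$, with $G$ compact semisimple, be endowed with a left-invariant complex structure $I$, for example one belonging to a Joyce hypercomplex structure. For a suitable maximal torus $T\subset M$, the projection $M\to M/T$ is a holomorphic principal bundle of complex tori over the flag manifold of $G$. It is thus a K\"ahler submersion with projective base.

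\begin{ex}
The polarisations of $M\to M/T$ are the $I$-Hermitian inner products $g$ on $\mathfrak t$. The Chern class $\epsilon\in H^2(M/T,\R)\otimes\mathfrak t$ is of type $(1,1)$, and $e_a$ is, up to sign, the contraction of $a$ with $\epsilon$. Hence $\langle\phi_a,\bar\phi_a\rangle$ is a non-zero multiple of $g(\epsilon,\epsilon)$. By Borel's description of $H^*(M/T,\R)$, this class vanishes exactly when $g|_{\mathfrak t\cap\mathfrak g}$ is invariant under the Weyl group.

Therefore $(M,I)$ is pluriclosed if and only if some $I$-Hermitian inner product on $\mathfrak t$ is Weyl-invariant on $\mathfrak t\cap\mathfrak g$. This recovers the usual compatibility with a bi-invariant metric, which is satisfied by the twisted Calabi--Yau structures of \cite{BFGV}.
\end{ex}

\section{Proof of Theorem \ref{THM:A}}\label{Sec:A}

In both statements $X$ is pluriclosed. By Theorem \ref{THM:B} there is a polarisation $a$ satisfying \eqref{eqn:criterion}, and it is enough to prove that $e_a=0$.

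\begin{proof}[Proof of statement \textbf{1}]
Let $\sigma$ be a closed real $2$-form with $\sigma^{1,1}>0$. Its class in $E_2^{0,2}$ satisfies $d_2\sigma=0$. Expanding as in the proof of Lemma \ref{Lem:pol}, we see that $\int_{X_b}\sigma^k>0$. For $u\in E_2^{j,1}$ we have $\sigma^ku=0$ for degree reasons. Hence $\sigma^kd_2u=0$, and integration along the fibres gives $d_2u=0$.

By \eqref{eqn:d2}, $\langle e_a,u\rangle=0$ for all $u\in H^{2m-2}(B,\V)$. Poincar\'e duality now implies $e_a=0$.
\end{proof}

\begin{proof}[Proof of statement \textbf{2}]
Split $\V=\V_0\oplus\V_1$ as in Theorem \ref{Thm:Del}, and accordingly $\phi_a=\phi_0+\phi_1$. Choose a basis $u_1,\dots,u_g$ of the constant sections of $\V_0$ of type $(1,0)$, with $i\langle u_j,\bar u_l\rangle=\delta_{jl}$. As $\phi_0$ is of type $(2,1)$,
\[
\phi_0=\sum_{j=1}^g\left(P_j\otimes u_j+Q_j\otimes\bar u_j\right),\qquad P_j\in H^{1,1}(B)\,,\quad Q_j\in H^{2,0}(B)\,.
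\]
Condition \eqref{eqn:criterion} becomes
\begin{equation}\label{eqn:PQ}
\sum_jP_j\bar P_j=\sum_jQ_j\bar Q_j-i\langle\phi_1,\bar\phi_1\rangle\,.
\end{equation}

Let $\eta$ be a balanced metric on $X$. Then $\gamma:=f_*(\eta^{n-1})$ is a closed strictly positive $(m-1,m-1)$-form on $B$. By Lemma \ref{Lem:Euler}, the class $d_2\bar u_j$ is a non-zero multiple of $P_j+\bar Q_j$. The image of $d_2\colon E_2^{0,1}\to H^2(B,\C)$ is killed by $f^*$, so $f^*(P_j+\bar Q_j)=0$ in $H^2(X,\C)$. Pairing with the closed $(n-1,n-1)$-form $\eta^{n-1}$, we obtain
\begin{equation}\label{eqn:Pgamma}
P_j\cdot\gamma=0\,,\qquad j=1,\dots,g\,.
\end{equation}

If $m=1$, then $Q_j=0$ and $H^2(B,\V_1)=0$, while \eqref{eqn:Pgamma} gives $P_j=0$. So $e_a=0$ in this case.

Let $m\geq2$, and let $\alpha$ be a K\"ahler class on a modification $\pi\colon\tilde B\to B$. Since $\pi$ is an isomorphism on fundamental groups, $\pi^*\V_1$ has no non-zero flat sections. Hence $\alpha^{m-1}\pi^*\phi_1=0$. We apply Theorem \ref{Thm:Del} on $\tilde B$ to $\pi^*\phi_1$, and the usual Hodge--Riemann relations to $\pi^*Q_j$. Then \eqref{eqn:PQ} gives
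\begin{equation}\label{eqn:final}
\sum_j\left((\operatorname{Re}P_j)^2+(\operatorname{Im}P_j)^2\right)\cdot\alpha^{m-2}\geq0\,,
\end{equation}
with equality only if $\pi^*\phi_1$ and all $\pi^*Q_j$ vanish.

If $B$ is projective, then \eqref{eqn:Pgamma} and \eqref{eqn:final} are the assumptions of Lemma \ref{Lem:index} for the classes $\operatorname{Re}P_j$ and $\operatorname{Im}P_j$. Hence all $P_j$ vanish. If $m=2$, then $\gamma$ is a K\"ahler form, and the same conclusion follows from the Hodge index theorem. Thus equality holds in \eqref{eqn:final} on $B$ itself, so $Q_j=0$ and $\phi_1=0$. This proves that $e_a=0$.
\end{proof}

Theorem \ref{THM:A} also applies to some fibrations whose fibres are not K\"ahler.

\begin{cor}
Let $X\to B$ be a holomorphic fibre bundle over a projective manifold, whose fibre is a Joyce manifold $(M,I)$. Then the Fino--Vezzoni and Streets--Tian conjectures hold for $X$.
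\end{cor}
\begin{proof}
The anticanonical bundle of $(M,I)$ is the pull-back of that of $M/T$, which is very ample. So the projection $M\to M/T$ of Section \ref{Subsec:Joyce} is the anticanonical map, and it is preserved by every automorphism of $(M,I)$. Hence $X\to B$ factors through a bundle of flag manifolds $X'\to B$. The manifold $X'$ is projective, because its relative anticanonical bundle is relatively ample. Thus $X\to X'$ is a K\"ahler submersion with projective base, and Theorem \ref{THM:A} applies.
\end{proof}

\begin{rmk}\label{rmk:Morse}
The projectivity of $B$ enters only through the inequality \eqref{V2}, which was conjectured in \cite{BDPP} for all compact K\"ahler manifolds. Statement \textbf{2} of Theorem \ref{THM:A} therefore holds, with the same proof, over every K\"ahler base on whose modifications \eqref{V2} is valid.
\end{rmk}

\begin{thebibliography}{BFGV}

\bibitem[AI]{AI} B. Alexandrov, S. Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. 14 (2001).

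\bibitem[ALL]{ALL} V. Apostolov, A. Lahdili, K.-H. Lee, \emph{Pluriclosed 3-folds with vanishing Bismut Ricci form: General theory in the quasi-regular case}, arXiv:2601.04937.

\bibitem[AN]{AN} R. M. Arroyo, M. Nicolini, \emph{SKT structures on nilmanifolds}, Math. Z. 302 (2022).

\bibitem[Bl]{Bl} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956).

\bibitem[Bo]{Bo} S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BFGV]{BFGV} B. Brienza, U. Fowdar, G. Gentili, L. Vezzoni, \emph{The holonomy of the Obata connection on Joyce hypercomplex manifolds}, arXiv:2509.07722.

\bibitem[Ch]{Ch} I. Chiose, \emph{Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. 142 (2014).

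\bibitem[DP]{DP} J.-P. Demailly, M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[FGV1]{FGV1} A. Fino, G. Grantcharov, L. Vezzoni, \emph{Astheno-K\"ahler and balanced structures on fibrations}, Int. Math. Res. Not. (2019).

\bibitem[FGV2]{FGV2} A. Fino, G. Grantcharov, M. Verbitsky, \emph{Special Hermitian structures on suspensions}, preprint (2022).

\bibitem[FV1]{FV1} A. Fino, L. Vezzoni, \emph{Special Hermitian metrics on compact solvmanifolds}, J. Geom. Phys. 91 (2015).

\bibitem[FV2]{FV2} A. Fino, L. Vezzoni, \emph{On the existence of balanced and SKT metrics on nilmanifolds}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem[GRST]{GRST} M. Garcia-Fernandez, R. Rubio, C. Shahbazi, C. Tipler, \emph{Canonical metrics on holomorphic Courant algebroids}, Proc. Lond. Math. Soc. 125 (2022).

\bibitem[GGP]{GGP} D. Grantcharov, G. Grantcharov, Y. S. Poon, \emph{Calabi--Yau connections with torsion on toric bundles}, J. Differential Geom. 78 (2008).

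\bibitem[Joy]{Joy} D. Joyce, \emph{Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. 35 (1992).

\bibitem[KS]{KS} K. Kodaira, D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960).

\bibitem[LX]{LX} B. Lehmann, J. Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory 13 (2019).

\bibitem[Li]{Li} C. Li, \emph{K\"ahler structures for holomorphic submersions}, arXiv preprint.

\bibitem[LZ]{LZ} T.-J. Li, W. Zhang, \emph{Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds}, Comm. Anal. Geom. 17 (2009).

\bibitem[ST]{ST} J. Streets, G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010).

\bibitem[Ve]{Ve} M. Verbitsky, \emph{Rational curves and special metrics on twistor spaces}, Geom. Topol. 18 (2014).

\bibitem[WN]{WN} D. Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S. Boucksom, J. Amer. Math. Soc. 32 (2019).

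\bibitem[Xi]{Xi} J. Xiao, \emph{Characterizing volume via cone duality}, Math. Ann. 369 (2017).

\bibitem[Zu]{Zu} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}
\end{document}
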